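# The Fan–Li identification of modified quantum algebras from a single square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Li proved that the modified form of their multiparameter quantum algebra is isomorphic to Lusztig's, compatibly with integral forms, canonical bases and weight modules. We give a shorter, complete proof. Their map rescales the arrows of a quiver, and each twisting coefficient in their relations is the ratio of the rescalings along the two routes round a square. One identity therefore handles all the relations, in both directions.

## 1. Introduction

### Previous work

Fan and Li [FL] define an algebra $\mathscr U$ depending on two matrices of parameters $(s_{ij})$ and $(t_{ij})$. It specializes to two-parameter and multiparameter quantum algebras and superalgebras. Their main result [FL, Theorem 4.1] identifies its modified form with Lusztig's algebra $\dot{\mathbf U}$, through a weight-dependent rescaling $\psi$ of the generators.

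Theirs is the simplest proof of the full theorem that I know of. It has the following steps.

1. Check the commutator relation.
2. Compute $\psi$ on divided powers. This produces factors $s_{ii}^{l(l+1)/2}$.
3. Substitute into the Serre relation for the $E_i$, and verify that the resulting scalars, whose exponents are sums of quadratics in $l$, form a geometric progression.
4. Repeat steps 2 and 3 for the $F_i$.
5. Repeat the verification for the inverse map.
6. Compare weight modules with modules over the modified form by a pair of functors [FL, Proposition 3.5].

The verifications in steps 3–6 are largely left to the reader.

Several related results are known. Clark, Fan, Li and Wang [CFLW] identify modified quantum groups with modified quantum supergroups of anisotropic type. Kang, Kashiwara and Oh [KKO] obtain equivalences of weight categories by adjoining commuting operators and multiplying the Chevalley generators by them. Fan and Xing [FX] treat the half algebras, and report an equivalence of weight categories due to Fan, Li and Lin, which I know only from that report.

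Bicharacter twists, originating in [AST], relate two-parameter and one-parameter quantum groups [HP, MT]. Sierra [S] relates twists of graded algebras to isomorphisms of the associated idempotented algebras. To deduce the Fan–Li theorem along these lines, one would first have to recognize $\mathscr U$ as a twist, which is again a verification of its relations, and then pass to modified forms.

### What is new

The theorem and the map $\psi$ are Fan and Li's. The contribution here is the proof, which rests on two observations.

* The left sides of the commutator relation and of both Serre relations are instances of one expression, $\sum_l(-\rho)^l x^{(n-l)}yx^{(l)}$. In each case $\rho$ is exactly the factor by which the rescaling changes when $xy$ is replaced by $yx$.
* The rescaling is an automorphism of the path algebra before any relations are imposed. It therefore suffices to match the relations up to units.

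Steps 1–5 become the single identity (9) below. The rescaling is evaluated only on paths of length two. No formula for divided powers is needed, no quadratic exponents occur, and there is no inverse map to check. Step 6 is the standard comparison, and we prove it in full.

The principle that a twist is detected by swapping two letters is familiar from bicharacter twists [AST, MT], and viewing $\dot{\mathbf U}$ as a quiver with relations is standard. We use no result from the papers above. The only external fact used is that Lusztig's canonical basis, which occurs in the statement, is a basis of $\dot{\mathbf U}$ and of its integral form.

## 2. The statement

Fix a Cartan datum $(I,\cdot)$ and an $X$-regular root datum, with simple roots $\alpha_i\in X$ and simple coroots $\check\alpha_i$. Put
$$
\lambda_i=\langle\check\alpha_i,\lambda\rangle,\quad
a_{ij}=\langle\check\alpha_i,\alpha_j\rangle,\quad
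v_i=v^{i\cdot i/2},\quad
[m]_i=\frac{v_i^m-v_i^{-m}}{v_i-v_i^{-1}},\quad
\mathbf A=\mathbb Z[v^{\pm1}].
$$

**Parameters.** Let $\mathbb K$ be a commutative $\mathbb Q(v)$-algebra and $\mathscr A\subseteq\mathbb K$ an $\mathbf A$-subalgebra. Fix units $s_{ij},t_{ij}\in\mathscr A^\times$ and functions $e_i,f_i:X\to\mathscr A^\times$ such that
$$
e_i(\lambda+\alpha_j)=s_{ij}\,e_i(\lambda),\qquad
f_i(\lambda+\alpha_j)=t_{ij}\,f_i(\lambda). \tag{1}
$$
Put $c_i(\lambda)=e_i(\lambda)^{-1}f_i(\lambda)^{-1}$.

The setting of [FL], under their hypothesis $q_i=v_i$, is the case
$$
\mathbb K=\mathbb Q(v,s_{ij},t_{ij}),\quad
\mathscr A=\mathbf A[s_{ij}^{\pm1},t_{ij}^{\pm1}],\quad
e_i(\lambda)=\prod_j s_{ij}^{\lambda(j)},\quad
f_i(\lambda)=\prod_j t_{ij}^{\lambda(j)}.
$$
Here $\lambda(j)$ is the pairing of $\lambda$ with the $j$th fundamental coweight, so (1) holds.

**The algebras.** The $\mathbb K$-algebra $\mathscr U$ is generated by $E_i,F_i$ and commuting invertible elements $K_i,K_i'$. The first relations are
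$$
K_iE_jK_i^{-1}=(s_{ij}t_{ij})^{-1}v_i^{a_{ij}}E_j,\qquad
K_i'E_jK_i'^{-1}=(s_{ij}t_{ij})^{-1}v_i^{-a_{ij}}E_j, \tag{2}
$$
together with the same relations for $F_j$ with the inverse scalars. The others are
$$
E_iF_j-s_{ij}t_{ji}\,F_jE_i=\delta_{ij}\,\frac{K_i-K_i'}{v_i-v_i^{-1}}, \tag{3}
$$
$$
\sum_{l=0}^{r}(-s_{ji}/s_{ij})^l\,E_i^{(r-l)}E_jE_i^{(l)}=0\qquad(i\ne j), \tag{4}
$$
$$
\sum_{l=0}^{r}(-t_{ij}/t_{ji})^l\,F_i^{(r-l)}F_jF_i^{(l)}=0\qquad(i\ne j). \tag{5}
$$
Here $r=1-a_{ij}$, and $x^{(l)}=x^l/([1]_i\cdots[l]_i)$ for $x=E_i,F_i$. Relation (5) is the one printed in [FL], reindexed by $l\mapsto r-l$ and divided by the unit $(-t_{ji}/t_{ij})^r$.

The ordinary quantum algebra $\mathbf U$ has this presentation over $\mathbb Q(v)$, with $s_{ij}=t_{ij}=1$ and $K_i'=K_i^{-1}$.

**Modified forms.** Call the symbols $E_i,F_i$ *letters*, of degrees $|E_i|=\alpha_i$ and $|F_i|=-\alpha_i$. Consider the quiver with vertex set $X$ and an arrow
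$$x1_\lambda:\lambda\to\lambda+|x|$$
for each letter $x$ and each $\lambda\in X$. Let $P$ be its path algebra over $\mathbb K$. It has as a basis the paths $x_1\cdots x_m1_\lambda$ ($m\ge0$), which start at $\lambda$ and are read from right to left.

Multiply (3)–(5) on the right by $1_\lambda$, and read the right side of (3) as $\delta_{ij}c_i(\lambda)[\lambda_i]_i1_\lambda$. Let $J\subseteq P$ be the ideal generated by these relations, for all $\lambda$. Let $J_1$ be defined in the same way with every $s_{ij}$, $t_{ij}$ and $c_i(\lambda)$ replaced by $1$. The presentations of the two modified forms in [FL] then read
$$
\dot{\mathscr U}=P/J,\qquad \mathbb K\otimes_{\mathbb Q(v)}\dot{\mathbf U}=P/J_1 .
$$
In [FL] the arrows are written $E_{\lambda+\alpha_i,\lambda}$ and $F_{\lambda-\alpha_i,\lambda}$. Their relations $(\dot{\mathscr U}a)$, $(\dot{\mathscr U}b)$ present $P$, and their relations $(\dot{\mathscr U}c)$, $(\dot{\mathscr U}d)$ generate $J$.

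The integral forms ${}_{\mathscr A}\dot{\mathscr U}$ and ${}_{\mathbf A}\dot{\mathbf U}$ are the subalgebras generated, over $\mathscr A$ and $\mathbf A$ respectively, by all $x^{(l)}1_\lambda$ with $l\geq0$. The canonical basis $\dot{\mathbf B}$ is a $\mathbb Q(v)$-basis of $\dot{\mathbf U}$ and an $\mathbf A$-basis of ${}_{\mathbf A}\dot{\mathbf U}$ [L, §25.2].

**Weight modules.** A weight module is a $\mathscr U$-module $M=\bigoplus_{\lambda\in X}M_\lambda$ such that $xM_\lambda\subseteq M_{\lambda+|x|}$ for each letter $x$, and
$$
K_i|_{M_\lambda}=c_i(\lambda)v_i^{\lambda_i},\qquad
K_i'|_{M_\lambda}=c_i(\lambda)v_i^{-\lambda_i}. \tag{6}
$$
With grading-preserving homomorphisms, these form a category $\mathscr C$. The category $\mathbf C$ of weight modules of $\mathbf U$ over $\mathbb K$ is defined in the same way, with $c_i=1$.

**The rescaling.** Attach a unit of $\mathscr A$ to each arrow by
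$$
w(E_i1_\lambda)=e_i(\lambda+\alpha_i),\qquad w(F_i1_\lambda)=f_i(\lambda). \tag{7}
$$

> **Theorem** (Fan–Li).
>
> (a) The assignment $1_\lambda\mapsto1_\lambda$, $x1_\lambda\mapsto w(x1_\lambda)\,x1_\lambda$ defines an algebra isomorphism $\psi:\mathbb K\otimes_{\mathbb Q(v)}\dot{\mathbf U}\to\dot{\mathscr U}$.
>
> (b) It restricts to an isomorphism $\mathscr A\otimes_{\mathbf A}{}_{\mathbf A}\dot{\mathbf U}\to{}_{\mathscr A}\dot{\mathscr U}$.
>
> (c) The image of $\dot{\mathbf B}$ is a $\mathbb K$-basis of $\dot{\mathscr U}$ and an $\mathscr A$-basis of ${}_{\mathscr A}\dot{\mathscr U}$.
>
> (d) The categories $\mathbf C$ and $\mathscr C$ are isomorphic.

## 3. The proof

**(a)** For a path $p$, let $w(p)$ be the product of the values of $w$ on its arrows. Then $\Psi(p)=w(p)p$ defines an algebra automorphism of $P$. We show that $\Psi(J_1)=J$.

Let $x,y$ be letters, and consider the square
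$$
\begin{array}{ccc}
\lambda+|y| & \xrightarrow{\ x\ } & \lambda+|x|+|y|\\[2pt]
{\scriptstyle y}\big\uparrow & & \big\uparrow{\scriptstyle y}\\[2pt]
\lambda & \xrightarrow{\ x\ } & \lambda+|x|
\end{array}
$$
By (1), translating an $x$-arrow by $|y|$ multiplies $w$ by a unit $\chi(x,y)$ independent of $\lambda$. Thus $w(xy1_\lambda)=\chi(x,y)\,w(x1_\lambda)\,w(y1_\lambda)$. Exchanging $x$ and $y$ gives
$$
w(yx1_\lambda)=\rho\,w(xy1_\lambda)\quad\text{for all }\lambda,
\qquad\text{where }\rho=\chi(y,x)/\chi(x,y). \tag{8}
$$
The values we need are read off from (1):

| relation | $(x,y)$ | $n$ | $\chi(y,x)$ | $\chi(x,y)$ | $\rho$ |
|---|---|---|---|---|---|
| (3) | $(E_i,F_j)$ | $1$ | $t_{ji}$ | $s_{ij}^{-1}$ | $s_{ij}t_{ji}$ |
| (4) | $(E_i,E_j)$ | $r$ | $s_{ji}$ | $s_{ij}$ | $s_{ji}/s_{ij}$ |
| (5) | $(F_i,F_j)$ | $r$ | $t_{ji}^{-1}$ | $t_{ij}^{-1}$ | $t_{ij}/t_{ji}$ |

For each row put
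$$
S(z)=\sum_{l=0}^n(-z)^l\,x^{(n-l)}y\,x^{(l)}1_\lambda .
$$
The corresponding relation of $J$ has left side $S(\rho)$, and that of $J_1$ has left side $S(1)$. Each path in the sum arises from the preceding one by replacing one $xy$ by $yx$. By (8), this multiplies $w$ by $\rho$. Hence
$$
\boxed{\ \Psi\big(S(1)\big)=u\,S(\rho),\qquad u=w(x^ny1_\lambda)\in\mathscr A^\times.\ } \tag{9}
$$
The right side of the relation is zero unless $(x,y)=(E_i,F_i)$. In that case (7) gives $u=e_i(\lambda)f_i(\lambda)=c_i(\lambda)^{-1}$, so the right sides correspond under the same unit:
$$
\Psi\big([\lambda_i]_i1_\lambda\big)=u\cdot c_i(\lambda)[\lambda_i]_i1_\lambda .
$$
Thus $\Psi$ carries the generators of $J_1$ onto the generators of $J$, up to units. Therefore $\Psi(J_1)=J$, and $\Psi$ induces the isomorphism $\psi:P/J_1\to P/J$.

**(b), (c)** The set $\dot{\mathbf B}$ is an $\mathscr A$-basis of $\mathscr A\otimes_{\mathbf A}{}_{\mathbf A}\dot{\mathbf U}$ and a $\mathbb K$-basis of $\mathbb K\otimes_{\mathbb Q(v)}\dot{\mathbf U}$. So the first algebra embeds in the second, as the $\mathscr A$-subalgebra generated by the $x^{(l)}1_\lambda$. The map $\psi$ multiplies each such generator by the unit $w(x^l1_\lambda)\in\mathscr A^\times$, which proves (b). Isomorphisms send bases to bases, which proves (c).

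**(d)** Call a $P$-module $M$ *unital* if $M=\bigoplus_\lambda1_\lambda M$. Such a module is the same thing as an $X$-graded $\mathbb K$-module with operators $E_i,F_i$ of degrees $\alpha_i,-\alpha_i$.

To make it a weight module, one must define $K_i,K_i'$ by (6). These operators commute and are invertible. They satisfy (2) and its version for $F_j$ automatically, because by (1) the shift $\lambda\mapsto\lambda+\alpha_j$ multiplies $c_i(\lambda)v_i^{\pm\lambda_i}$ by $(s_{ij}t_{ij})^{-1}v_i^{\pm a_{ij}}$. Moreover, $(K_i-K_i')/(v_i-v_i^{-1})$ acts on $M_\lambda$ as $c_i(\lambda)[\lambda_i]_i$. So (3)–(5) hold on $M$ exactly when $JM=0$.

Morphisms on both sides are the graded maps commuting with all $E_i$ and $F_i$. Thus $\mathscr C$ is the category of unital $P/J$-modules. With trivial parameters, (6) gives $K_i'=K_i^{-1}$, so the same statement says that $\mathbf C$ is the category of unital $P/J_1$-modules. Since $\psi$ is an isomorphism fixing every $1_\lambda$, pullback along $\psi$ is an isomorphism of categories $\mathscr C\to\mathbf C$. ∎

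## 4. Remarks on the statement

These remarks compare our conventions with those of [FL]. They are not used in the proof.

**Specializations.** The $s_{ij}$ and $t_{ij}$ were arbitrary units. Any specialization of them is therefore already an instance of the theorem.

**Fractional exponents.** The numbers $\lambda(j)$ need not be integers. For example, in rank one with $X=\mathbb Z$ and $\alpha_1=2$, we have $\lambda(1)=\lambda/2$. The formulas of [FL] then require roots of $s_{ij}$ and $t_{ij}$ to be adjoined to $\mathscr A$ and $\mathbb K$, which our hypotheses allow. Alternatively, one can replace $\lambda(j)$ by $\lfloor\lambda(j)\rfloor$ in $e_i$ and $f_i$, and hence in $c_i$. Condition (1) still holds, so this gives a version of the theorem over $\mathbb Z[v^{\pm1},s_{ij}^{\pm1},t_{ij}^{\pm1}]$ for every $X$-regular root datum.

**Weight spaces.** In [FL], $M_\lambda$ is written as the joint eigenspace given by (6). If $\lambda\mapsto(\lambda_i)_{i\in I}$ is injective, this agrees with our definition. Indeed, the eigenvalues $v_i^{2\lambda_i}$ of the $K_iK_i'^{-1}$ then determine $\lambda$, and (2) forces the letters to have the stated degrees. Otherwise distinct weights have the same eigenspace for $\mathbf U$, and the grading must be regarded as part of the data, as it is here. This is the reading required by the identification of $\mathbf C$ with unital $\dot{\mathbf U}$-modules in [FL, §2].
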